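\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exam}[defn]{Example}
\theoremstyle{plain}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{pr}[defn]{Proposition}

\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathscr{S}^2}
\newcommand{\cM}{\mathscr{M}^2}
\newcommand{\cA}{\mathscr{A}^2}
\newcommand{\oY}{\overline{Y}}
\newcommand{\oZ}{\overline{Z}}
\newcommand{\oH}{\overline{H}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A Short Proof of Propagation of Chaos for Mean Reflected BSDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Briand and Hibon proved that a mean reflected BSDE whose driver does not depend on $z$ is the limit of a system of $N$ reflected particles. They obtained two sets of rates, one for a smooth constraint function and a slower one for a bi-Lipschitz constraint function, each under additional moment conditions. We give a single elementary proof of both. It combines a stopping time comparison with symmetrization and Doob's inequality, and it yields the faster rates for every increasing bi-Lipschitz constraint function and all square integrable data.
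\end{abstract}

\section{Introduction}

Nonlinear BSDEs go back to Pardoux and Peng \cite{PP}, and their reflection on an obstacle to El Karoui, Kapoudjian, Pardoux, Peng and Quenez \cite{EKPPQ}. In the mean reflected BSDEs (MRBSDEs) of Briand, Elie and Hu \cite{BEH}, the obstacle is replaced by the requirement $\E[h(Y_t)]\geq0$, which is enforced by a deterministic nondecreasing function $K$. Replacing this expectation by an average over $N$ particles gives a reflected BSDE in $\R^N$, and one expects propagation of chaos in the sense of \cite{Sz}.

For forward equations this was established by Briand, Chaudru de Raynal, Guillin and Labart \cite{BCGL}. For backward equations with a driver independent of $z$, it is the main result of Briand and Hibon \cite[Theorem 4.3]{BH}. They bound the mean square errors on $(Y,Z,K)$ by constant multiples of
\begin{enumerate}
\item $(N^{-1},N^{-1/2},N^{-1/2})$, when $h$ is $\mathscr{C}^2$ with bounded derivatives and $\sup_t\E[|Z_t|^4]<\infty$;
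\item $(N^{-1/2},N^{-1/4},N^{-1/4})$, when the data have moments of some order $p>4$ and $\sup_t\E[|Z_t|^p]<\infty$.
\end{enumerate}
Their proof represents the solutions through Snell envelopes and uses a priori estimates on the particles that are uniform in $N$. It then splits in two. The first case applies It\^o's formula to $h$, which requires time regularity of an implicitly defined shift. The second relies on a Wasserstein bound, uniform in time, derived in \cite{BCGL} from the work of Fournier and Guillin \cite{FG}. The result has been extended to two constraints by Li and Ning \cite{LN}, to jumps by Lin and Xu \cite{LX}, and to mean-field drivers by Li \cite{Li}. The last of these papers, which is the most recent, follows the same route.

We prove the first set of rates with none of the additional assumptions, which gives both cases at once. The argument rests on two observations. First, all the particles receive the same push. By stopping when a constraint becomes active, we can therefore bound the \emph{largest} error among the particles in terms of the single random variable
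\[
\eta=\sup_{0\leq t\leq T}\Big|\frac1N\sum_{i=1}^N h(\oY^i_t)-\E[h(Y_t)]\Big|,
\]
where the $\oY^i$ are independent copies of $Y$. Second, once random signs are inserted in this sum, the function $h$ can be erased. What is left is a conditional expectation, to which Doob's inequality applies. No a priori estimate on the particles, time regularity or Wasserstein distance is needed.

The tools are classical. Stopping at the first contact with the obstacle is the basic device of optimal stopping (see \cite[Proposition 2.3]{EKPPQ}), and related arguments give uniqueness in \cite{BEH,BH}. Symmetrization followed by the Ledoux--Talagrand contraction principle is a standard method for empirical processes \cite[Lemma 6.3 and Theorem 4.12]{LT}; we prove what we use of it. From \cite{BH} we keep the splitting of a particle into an individual part and a common part, and the It\^o computation that leads from $Y$ to $(Z,K)$. To our knowledge, the rate $N^{-1}$ for nonsmooth $h$ is new. We do not revisit the separate result of \cite[Section 5]{BH} on affine $h$ and drivers depending on $z$.

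Section 2 describes the two equations. Section 3 reproves, for completeness, that the particle system is well posed. Section 4 states and proves the convergence theorem, using only the definitions of Section 2.

\paragraph*{Notations.}
We write $\|\cdot\|_2$ for the norm of $L^2(\mathbb{P})$, and $|\cdot|$ and $|\cdot|_\infty$ for the Euclidean and maximum norms. For processes on $[0,T]$, let
\[
\|Y\|_{\cS}=\Big\|\sup_{0\leq t\leq T}|Y_t|\Big\|_2,\qquad \|Z\|_{\cM}^2=\E\Big[\int_0^T|Z_u|^2\,du\Big].
\]
The spaces $\cS$ and $\cM$ consist respectively of the continuous adapted processes and the predictable processes with finite norm. The nondecreasing elements of $\cS$ that vanish at time $0$ form $\cA$.

\section{Framework}

\subsection{MRBSDE}

Let $B$ be a real Brownian motion with augmented filtration $(\mathscr{F}_t)_{0\leq t\leq T}$. The following assumptions are in force throughout.
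\begin{itemize}
\item[$(H_\xi)$] $\xi\in L^2(\mathscr{F}_T)$ and $\E[h(\xi)]\geq0$.
\item[$(H_f)$] $f:\Omega\times[0,T]\times\R\to\R$ is progressively measurable and $\lambda$-Lipschitz in its last variable, and $\|f(\cdot,0)\|_{\cM}<\infty$.
\item[$(H_h)$] For some $0<m\leq M$, we have $m(x-y)\leq h(x)-h(y)\leq M(x-y)$ whenever $x\geq y$.
\end{itemize}

\begin{defn}
A \emph{deterministic flat solution} of the MRBSDE is a triple $(Y,Z,K)\in\cS\times\cM\times\cA$, with $K$ deterministic, such that for $0\leq t\leq T$
\begin{equation}\label{MR}
\begin{dcases}
Y_t=\xi+\int_t^Tf(u,Y_u)\,du-\int_t^TZ_u\,dB_u+K_T-K_t,\\
\oH_t:=\E[h(Y_t)]\geq0,\qquad\int_0^T\oH_u\,dK_u=0.
\end{dcases}
\end{equation}
\end{defn}

Briand, Elie and Hu \cite{BEH} proved that, under these assumptions, there is exactly one such triple. The function $\oH$ is continuous by dominated convergence.

\subsection{Interacting particle system}

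Let $B^1,\dots,B^N$ be independent Brownian motions with augmented joint filtration $\mathscr{F}^{(N)}$. We abbreviate $\E[\,\cdot\,|\,\mathscr{F}^{(N)}_t]$ to $\E_t$ and always take continuous versions of martingales. The objects $\xi,f,Y,Z$ are functionals of $B$. Evaluating them at $B^i$ gives independent copies $(\xi^i,f^i,\oY^i,\oZ^i)$, which satisfy
\begin{equation}\label{copies}
\oY^i_t=\xi^i+\int_t^Tf^i(u,\oY^i_u)\,du-\int_t^T\oZ^i_u\,dB^i_u+K_T-K_t .
\end{equation}
As in \cite{BH}, the terminal values of the particles are shifted by
\[
\psi^{(N)}_T=\inf\Big\{x\geq0:\frac1N\sum_{i=1}^Nh(x+\xi^i)\geq0\Big\}.
\]

\begin{defn}
A \emph{flat solution} of the particle system consists of processes $Y^i\in\cS$ and $Z^i\in\cM(\R^N)$, $1\leq i\leq N$, and $K^{(N)}\in\cA$, in the filtration $\mathscr{F}^{(N)}$, such that for all $i$ and $0\leq t\leq T$
\begin{equation}\label{PS}
\begin{dcases}
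Y^i_t=\xi^i+\psi^{(N)}_T+\int_t^Tf^i(u,Y^i_u)\,du-\int_t^T\sum_{j=1}^NZ^{i,j}_u\,dB^j_u+K^{(N)}_T-K^{(N)}_t,\\
H_t:=\frac1N\sum_{j=1}^Nh(Y^j_t)\geq0,\qquad\int_0^TH_u\,dK^{(N)}_u=0.
\end{dcases}
\end{equation}
\end{defn}

Since $h$ is continuous and the shift is minimal,
\begin{equation}\label{terminal}
H_T>0\quad\Longrightarrow\quad\psi^{(N)}_T=0.
\end{equation}

\section{The particle system: existence and uniqueness}

The next statement is \cite[Proposition 4.1]{BH}. We follow the construction given there, phrased through a scalar reflected BSDE as in \cite{LN}. We quote one fact from \cite[Theorem 5.2 and Proposition 2.3]{EKPPQ}: if $L\in\cS$ and $\zeta\in L^2(\mathscr{F}^{(N)}_T)$ satisfy $\zeta\geq L_T$, there is a unique $(S,V,R)\in\cS\times\cM(\R^N)\times\cA$ with
\begin{equation}\label{scalar}
S_t=\zeta-\int_t^T\sum_{j=1}^NV^j_u\,dB^j_u+R_T-R_t,\qquad S\geq L,\qquad\int_0^T(S_u-L_u)\,dR_u=0,
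\end{equation}
and $S_t=\esssup_\tau\E_t[L_\tau\mathbf{1}_{\tau<T}+\zeta\mathbf{1}_{\tau=T}]$, where $\tau$ runs over the stopping times with values in $[t,T]$.

\begin{pr}
The system \eqref{PS} has exactly one flat solution.
\end{pr}

\begin{proof}
For $x\in\R^N$, let $\ell(x)$ be the unique real root of $r\mapsto\sum_ih(x^i+r)$. Since $h$ is increasing, $|\ell(x)-\ell(x')|\leq|x-x'|_\infty$ and $\psi^{(N)}_T=\ell(\xi^1,\dots,\xi^N)^+$.

Given $P\in(\cS)^N$, freeze the drivers in \eqref{PS} at $f^i(u,P^i_u)$ and put $U^i_t=\E_t[\xi^i+\int_t^Tf^i(u,P^i_u)\,du]$. For a solution of the frozen system, $S_t:=Y^i_t-U^i_t=\E_t[\psi^{(N)}_T+K^{(N)}_T]-K^{(N)}_t$ does not depend on $i$, and $H_t$ has the same sign as $S_t-\ell(U_t)$. By martingale representation, the frozen system is thus equivalent to \eqref{scalar} with $L=\ell(U)$, $\zeta=\psi^{(N)}_T$ and $R=K^{(N)}$. So it has a unique flat solution, and we set $\Gamma(P)=(Y^1,\dots,Y^N)$.

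For two inputs $P$ and $P'$, the supermartingale $a_t=\lambda\E_t[\int_t^T|P_u-P'_u|_\infty\,du]$ dominates $|U-U'|_\infty$, hence $|L-L'|$. By the formula for $S$, it also dominates $|S-S'|$. Therefore $|\Gamma(P)_t-\Gamma(P')_t|_\infty\leq2a_t$, and by induction
\[
|\Gamma^n(P)_t-\Gamma^n(P')_t|_\infty\leq\frac{(2\lambda(T-t))^n}{n!}\,\E_t\Big[\sup_u|P_u-P'_u|_\infty\Big].
\]
By Doob's inequality, $\Gamma^n$ is a contraction of $(\cS)^N$ for large $n$. Hence $\Gamma$ has a unique fixed point.
\end{proof}

\section{Propagation of chaos: general reflection}

Let $(e_1,\dots,e_N)$ be the canonical basis of $\R^N$. The errors to be estimated are
\[
\Delta Y^i=Y^i-\oY^i,\qquad\Delta Z^i=Z^i-\oZ^ie_i,\qquad\Delta K=K^{(N)}-K .
\]
We also set $\Lambda=\|\xi\|_2+\int_0^T\|f(u,Y_u)\|_2\,du+K_T$. This number is finite and depends only on the limit equation \eqref{MR}.

\begin{thm}\label{main}
Assume $(H_\xi)$, $(H_f)$ and $(H_h)$. For every $N\geq1$,
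\begin{equation}\label{rateY}
\E\Big[\sup_{0\leq t\leq T}\,\max_{1\leq i\leq N}|\Delta Y^i_t|^2\Big]\leq128\,e^{4\lambda T}\Big(\frac Mm\Big)^2\,\frac{\Lambda^2}{N}.
\end{equation}
Moreover, there is a constant $C$, depending only on $\lambda T$, $M/m$ and $\Lambda$, such that for $1\leq i\leq N$
\begin{equation}\label{rateZK}
\|\Delta Z^i\|^2_{\cM}+\|\Delta K\|^2_{\cS}\leq\frac{C}{\sqrt N}.
\end{equation}
\end{thm}

Both assertions of \cite[Theorem 4.3]{BH} follow. In the proof, $\eps_1,\dots,\eps_N$ are independent uniform signs, independent of everything else. We use the following case of the contraction principle \cite[Theorem 4.12]{LT}, which is proved at the end of the section.

\begin{lem}\label{contraction}
Let $g:\R\to\R$ be $1$-Lipschitz with $g(0)=0$, and let $x^1,\dots,x^N$ be continuous real functions on $[0,T]$. Then
\[
\E\Big[\sup_t\Big|\sum_{i=1}^N\eps_i\,g(x^i_t)\Big|^2\Big]\leq2\,\E\Big[\sup_t\Big|\sum_{i=1}^N\eps_i\,x^i_t\Big|^2\Big].
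\]
\end{lem}

\begin{exam}
The order $N^{-1}$ in \eqref{rateY} cannot be improved. If $f=0$, $h(x)=x$ and $\xi=B_T$, then $\Delta Y^i_T=(\frac1N\sum_jB^j_T)^-$ has second moment $T/(2N)$. We do not claim that \eqref{rateZK} is optimal.
\end{exam}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\Delta f^i_u=f^i(u,Y^i_u)-f^i(u,\oY^i_u)$. Subtracting \eqref{copies} from \eqref{PS} gives
\begin{equation}\label{diff}
\Delta Y^i_t=\psi^{(N)}_T+\int_t^T\Delta f^i_u\,du-\int_t^T\sum_{j=1}^N\Delta Z^{i,j}_u\,dB^j_u+\Delta K_T-\Delta K_t .
\end{equation}
Define $\delta\in\cS$ and $\eta\in L^2$ by
\[
\delta_t=\max_{1\leq i\leq N}|\Delta Y^i_t|,\qquad\eta=\sup_{0\leq t\leq T}\Big|\frac1N\sum_{i=1}^Nh(\oY^i_t)-\oH_t\Big|.
\]

\medskip\noindent$\bullet$ \textbf{Step 1.} We show that
\begin{equation}\label{step1}
\delta_t\leq\frac{e^{2\lambda T}}{m}\,\E_t[\eta],\qquad0\leq t\leq T.
\end{equation}
Consider the continuous processes
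\[
D_t=\E_t\big[\psi^{(N)}_T+\Delta K_T\big]-\Delta K_t,\qquad A_t=\lambda\,\E_t\Big[\int_t^T\delta_u\,du\Big].
\]
Then $D+K^{(N)}-K$ is a martingale and $A$ is a supermartingale. Conditioning in \eqref{diff} shows that all the errors are close to $D$:
\begin{equation}\label{common}
|\Delta Y^i_t-D_t|\leq A_t\qquad\text{for all $i$ and $t$.}
\end{equation}
Fix $t$, and let
\[
\tau=\inf\{u\geq t:H_u=0\}\wedge T,\qquad\sigma=\inf\{u\geq t:\oH_u=0\}\wedge T .
\]
By flatness and continuity, $K^{(N)}$ is constant on $[t,\tau]$ and $K$ is constant on $[t,\sigma]$. Since both are nondecreasing, optional stopping gives
\begin{equation}\label{sandwich}
\E_t[D_\sigma]\leq D_t\leq\E_t[D_\tau].
\end{equation}
We claim that
\[
\min_i\Delta Y^i_\tau\leq\eta/m\qquad\text{and}\qquad\max_i\Delta Y^i_\sigma\geq-\eta/m .
\]
Where the first inequality fails, $h(Y^i_\tau)>h(\oY^i_\tau)+\eta$ for every $i$, and averaging gives $H_\tau>\oH_\tau\geq0$. Then $\tau=T$, and \eqref{terminal} yields $\Delta Y^i_\tau=\psi^{(N)}_T=0$, a contradiction. Where the second fails, we get $\oH_\sigma>H_\sigma\geq0$ in the same way. Then $\sigma=T$ and $\Delta Y^i_\sigma=\psi^{(N)}_T\geq0$, again a contradiction.

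By the claim and \eqref{common}, $D_\tau\leq\eta/m+A_\tau$ and $D_\sigma\geq-\eta/m-A_\sigma$. As $A$ is a supermartingale, \eqref{sandwich} gives $|D_t|\leq\E_t[\eta]/m+A_t$. Using \eqref{common} once more,
\[
\delta_t\leq\E_t\Big[\frac\eta m+2\lambda\int_t^T\delta_u\,du\Big].
\]
For $r\in[0,T]$ and $G\in\mathscr{F}^{(N)}_r$, Gronwall's lemma applied to $t\mapsto\E[\delta_t\mathbf{1}_G]$ on $[r,T]$ now yields $\E[\delta_r\mathbf{1}_G]\leq e^{2\lambda T}\,\E[\eta\mathbf{1}_G]/m$. This proves \eqref{step1} at each time, and then at all times simultaneously by continuity.

\medskip\noindent$\bullet$ \textbf{Step 2.} We show that
\begin{equation}\label{step2}
\|\eta\|_2\leq\frac{4\sqrt2\,M\Lambda}{\sqrt N}.
\end{equation}
Let $g=(h-h(0))/M$, and let $(\widetilde Y^i)_i$ be an independent copy of the family $(\oY^i)_i$. The processes $g(\oY^i)-g(\widetilde Y^i)$ are independent and symmetric, so multiplying them by the signs $\eps_i$ preserves their joint law. We apply in turn Jensen's inequality, this symmetry with the triangle inequality, and Lemma \ref{contraction} conditionally on the paths:
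\[
\frac NM\,\|\eta\|_2\leq\Big\|\sum_i\big(g(\oY^i)-g(\widetilde Y^i)\big)\Big\|_{\cS}\leq2\,\Big\|\sum_i\eps_i\,g(\oY^i)\Big\|_{\cS}\leq2\sqrt2\,\Big\|\sum_i\eps_i\oY^i\Big\|_{\cS}.
\]
For each fixed choice of the signs, \eqref{copies} gives $|\sum_i\eps_i\oY^i_t|\leq\E_t[X]$, where
\[
X=\Big|\sum_i\eps_i\xi^i\Big|+\int_0^T\Big|\sum_i\eps_if^i(u,\oY^i_u)\Big|\,du+K_T\Big|\sum_i\eps_i\Big| .
\]
Doob's inequality, averaged over the signs, gives $\|\sum_i\eps_i\oY^i\|_{\cS}\leq2\|X\|_2$. Since the signs are orthonormal, Minkowski's inequality gives $\|X\|_2\leq\sqrt N\Lambda$. This proves \eqref{step2}.

By \eqref{step1} and Doob's inequality, $\|\delta\|_{\cS}\leq2e^{2\lambda T}\|\eta\|_2/m$. Together with \eqref{step2}, this is \eqref{rateY}.

\medskip\noindent$\bullet$ \textbf{Step 3.} Fix $i$, and consider the finite numbers $y=\|\Delta Y^i\|_{\cS}$, $z=\|\Delta Z^i\|_{\cM}$ and $k=\|\Delta K\|_{\cS}$. By \eqref{diff},
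\[
\Delta K_t=\Delta Y^i_0-\Delta Y^i_t-\int_0^t\Delta f^i_u\,du+\int_0^t\sum_{j=1}^N\Delta Z^{i,j}_u\,dB^j_u,
\]
so Doob's inequality gives
\begin{equation}\label{k}
k\leq(2+\lambda T)\,y+2z .
\end{equation}
Next apply It\^o's formula to $|\Delta Y^i|^2$. The stochastic integral is a martingale because $y$ and $z$ are finite, and the total variation of $\Delta K$ is at most $K^{(N)}_T+K_T=2K_T+\Delta K_T$. Hence
\[
z^2\leq\E\Big[|\Delta Y^i_T|^2+2\int_0^T\Delta Y^i_u\,\Delta f^i_u\,du+2\int_0^T\Delta Y^i_u\,d\Delta K_u\Big]\leq(1+2\lambda T)\,y^2+2y\,(2K_T+k).
\]
Inserting \eqref{k} and using $4yz\leq8y^2+z^2/2$, we obtain
\[
z^2\leq(26+8\lambda T)\,y^2+8K_T\,y .
\]
Since $K_T\leq\Lambda$, this bound together with \eqref{k} and \eqref{rateY} proves \eqref{rateZK}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{contraction}]
Let $\Phi(r)=(r^+)^2=2\int_0^\infty(r-c)^+\,dc$. For continuous functions $a$ and $x$ on $[0,T]$, put $p_\pm=\sup_t(a_t\pm g(x_t))$ and $q_\pm=\sup_t(a_t\pm x_t)$. The assumptions on $g$ give
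\[
p_+\vee p_-\leq\sup_t\,(a_t+|x_t|)=q_+\vee q_-,\qquad p_++p_-\leq\sup_{s,t}\,(a_s+a_t+|x_s-x_t|)=q_++q_- .
\]
These imply the usual weak majorization inequality
\begin{equation}\label{twopoint}
\Phi(p_+)+\Phi(p_-)\leq\Phi(q_+)+\Phi(q_-).
\end{equation}
Indeed, $(p_+-c)^++(p_--c)^+=\max\{0,\ (p_+\vee p_-)-c,\ p_++p_--2c\}$ is at most the same expression in $q_\pm$, and it remains to integrate over $c\geq0$.

Now replace $g(x^i)$ by $x^i$ in the sum $\sum_j\eps_jg(x^j)$, one index $i$ at a time. At each replacement, condition on the signs other than $\eps_i$ and apply \eqref{twopoint} with $x=x^i$ and $a$ the sum of the other terms. After $N$ steps,
\[
\E\Big[\Phi\Big(\sup_t\sum_i\eps_i\,g(x^i_t)\Big)\Big]\leq\E\Big[\Phi\Big(\sup_t\sum_i\eps_i\,x^i_t\Big)\Big]\leq\E\Big[\sup_t\Big|\sum_i\eps_i\,x^i_t\Big|^2\Big].
\]
The lemma follows, because $w=\sum_i\eps_ig(x^i)$ has the same law as $-w$ and satisfies $\sup_t|w_t|^2\leq\Phi(\sup_tw_t)+\Phi(\sup_t(-w_t))$.
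\end{proof}

\end{document}
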